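# A universal front law for monostable free boundary problems in heterogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=u_{xx}+f(t,x,u)$ with a Stefan or a preferred-density free boundary, assuming no periodicity or recurrence of $f$. Suppose that $f$ is monostable and is independent of $x$, or independent of $t$, or of KPP type. We prove that exactly one semi-wave passes through each point of the $(t,x)$-plane. Every spreading front then obeys the same scalar equation $h'=c(t,h)$, up to an exponentially small error. This gives sharp asymptotics without the KPP condition in arbitrary time-dependent or space-dependent media, a central limit theorem in random media, and pulsating semi-waves in space-time periodic KPP media. We also show that the KPP condition cannot be dropped when $f$ depends on both variables.

## 1. Introduction

We consider the Stefan model
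$$
\begin{cases}
u_t=u_{xx}+f(t,x,u), & g(t)<x<h(t),\\
u(t,g(t))=u(t,h(t))=0,\\
g'(t)=-\mu u_x(t,g(t)),\quad h'(t)=-\mu u_x(t,h(t)),
\end{cases}\tag{S}
$$
with $\mu>0$ and $C^2$ initial data that are positive inside the initial interval and vanish at its ends. We also consider the preferred-density model **(D)**, in which the boundary value is $\delta>0$ and $\mu=1/\delta$. A constant diffusion rate can be scaled out of both models. A solution is *spreading* if $h-g\to\infty$.

### 1.1 Previous results

- **Homogeneous media.** Model (S) was introduced and analysed in [8, 9]. Sharp convergence to the semi-wave was proved in [13] for (S) and in [5] for (D).
- **Time-periodic media.** Du, Guo and Peng [6] found the semi-wave and the speed for logistic $f$. Sharp convergence without the KPP condition was proved by Du, Ma and Wang [12] for (D), and then by Du and Ma [11] for (S). Neither gives a rate.
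- **Space-periodic media.** Du and Liang [7] found the semi-wave and the speed for logistic $f$.
- **Almost periodic media.** For KPP reactions almost periodic in one variable, semi-waves were constructed in [14, 15]. Liang and Zhou [16] proved their uniqueness among transition semi-waves.
- **Space-time periodic media.** Ding, Du and Liang [4] proved that a spreading speed exists, and left the existence of a semi-wave unresolved.

To my knowledge, sharp convergence was known only in homogeneous and time-periodic media. The authors of [12] record the suspicion that the KPP condition is only technical in heterogeneous free boundary problems. We show that this is true for heterogeneity in either variable alone, and false for heterogeneity in both.

### 1.2 Hypotheses

**(H1)** For each $K$, the functions $f$ and $f_u$ are bounded and uniformly continuous on $\mathbb R^2\times[0,K]$, and $f$ is uniformly Hölder in $(t,x)$ there. Moreover $f(t,x,0)\ge0$, and there is $M>0$ such that $\sup_{\mathbb R^2\times[M,K]}f<0$ for all $K\ge M$.

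**(H2)** *Zero is unstable.* There are $\ell,\tau,\theta>0$ with the following property, where $\psi(z)=\sin(\pi z/\ell)$. For all $s,y$ and $0<\varepsilon\le\theta$, the solution on $(y,y+\ell)$ with zero Dirichlet data and $v(s)=\varepsilon\psi(\cdot-y)$ satisfies $v(s+\tau)\ge2\varepsilon\psi(\cdot-y)$.

**(H3)** *There is a stable positive state.* The equation has a solution $p$ on $\mathbb R^2$ with $0<\inf p\le p\le M$. For each $m>0$ there are $K,\lambda>0$ such that bounded solutions on the whole line with $m\le v(s)\le M$ satisfy
$$\|v(t)-p(t)\|_\infty\le Ke^{-\lambda(t-s)}\|v(s)-p(s)\|_\infty\qquad(t\ge s).$$

Given (H1), the other two hypotheses hold in each of the following cases.

1. $f(t,x,1)=0$, $f\ge au(1-u)$ on $[0,1]$, and $f\le-a(u-1)$ on $[1,M]$, where $a>0$ and $M>1$.
2. $f$ is a time-periodic monostable reaction as in [11, 12].
3. $f=u(a(t,x)-b(t,x)u)$ with $\inf b>0$ and $a(t,x)\ge a_0(t)$. Here $a_0$ is bounded, and its averages over intervals of some fixed length have a positive infimum.

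In all three cases (H2) follows from a subsolution $\varepsilon(t)\psi$ with $\ell$ large. In cases 1 and 2, (H3) follows by comparison with ODEs. In case 3, solutions starting above $m$ stay above a positive constant, and the maximum principle gives exponential decay of $\|\log(v_1/v_2)\|_\infty$.

Our three alternative structural conditions are:

- **(Time)** $f=f(t,u)$.
- **(Space)** $f=f(x,u)$.
- **(KPP)** For some $\delta_0\ge0$, the ratio $f(t,x,u)/(u+\delta_0)$ is nonincreasing in $u>0$.

Following [16], a *semi-wave* is a pair $(U,H)$, defined for all $t\in\mathbb R$, such that:

- $U$ is a bounded positive solution of the equation in $\{x<H(t)\}$;
- $U=0$ and $H'=-\mu U_x$ on $x=H(t)$;
- $U-p\to0$ as $H(t)-x\to\infty$, uniformly in $t$.

It *passes through* $(s,y)$ if $H(s)=y$. Solutions of (S) and semi-waves are extended by zero beyond their free boundaries.

### 1.3 Results

We state the results for the right front. Those for the left front follow by reflection.

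**Theorem 1 (front law).** *Assume (H1)–(H3) and one of (Time), (Space), (KPP).*

*(i) Exactly one semi-wave $(U,H)$ passes through each $(s,y)\in\mathbb R^2$, and any two semi-waves are ordered. Set*
$$c(s,y)=H'(s),\qquad \Phi(s,y,z)=U(s,y-z).$$

*(ii) The function $c$ is continuous and lies between positive constants. Both $c$ and $\Phi$ are invariant under every translation of $(t,x)$ that preserves $f$. If $f$ is almost periodic in $(t,x)$, locally uniformly in $u$, then $c$ is almost periodic.*

*(iii) There is $\gamma>0$ such that every spreading solution of (S) satisfies, as $t\to\infty$,*
$$h'(t)=c(t,h(t))+O(e^{-\gamma t}),$$
$$\sup_{0\le x\le h(t)}\big|u(t,x)-\Phi(t,h(t),h(t)-x)\big|=O(e^{-\gamma t}).$$

**Corollary 2.** *Under the hypotheses of Theorem 1, let $(U,H)$ be the semi-wave through the origin, and let $(u,g,h)$ be a spreading solution.*

*(a) Under (Time), there is $h^*$ such that*
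$$|h(t)-H(t)-h^*|+\sup_{x\ge0}|u(t,x)-U(t,x-h^*)|=O(e^{-\gamma t}).$$

*(b) Under (Space), there is $t^*$ such that*
$$|h(t)-H(t+t^*)|+\sup_{x\ge0}|u(t,x)-U(t+t^*,x)|=O(e^{-\gamma t}).$$

*(c) In (a) or (b), let $f$ be random, stationary and ergodic, with deterministic constants and moduli of continuity in (H1)–(H3). Fix an initial datum that spreads almost surely. Then $h(t)/t\to c^*$ almost surely, where $c^*=\mathbb E[c]$ in case (a) and $c^*=1/\mathbb E[1/c]$ in case (b). If $f$ has a finite range of dependence, then $(h(t)-c^*t)/\sqrt t$ converges in law to a centred, possibly degenerate, Gaussian.*

*(d) Under (KPP), let $f$ be periodic in both $t$ and $x$. There are $c^*>0$ and a function $\Psi(\zeta,t,x)$, nondecreasing in $\zeta$ and periodic in $t$ and $x$, such that $\Psi(\xi+c^*t-x,t,x)$ is a semi-wave for every $\xi$. Every semi-wave has front $c^*t+O(1)$, and $h(t)/t\to c^*$.*

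**Theorem 3 (preferred density).** *Assume (H1), (H3), and $\inf_{\mathbb R^2\times[\varepsilon,\delta]}f>0$ for all $\varepsilon\in(0,\delta)$. Assume (Time), or (Space), or that $f/u$ is nonincreasing in $u$. Then every global classical solution of (D) with positive initial datum spreads, and Theorem 1 and Corollary 2 hold for $u-\delta$.*

In particular, the time-periodic case of (a) gives the convergence theorems of [11, 12], now with an exponential rate.

**Theorem 4 (the structural condition cannot be dropped).** *Let $f_0(u)$ be smooth, positive on $(0,p_0)$ and negative on $(p_0,\infty)$. Assume $f_0'(p_0)<0$, and $f_0'(0)>0$ if $f_0(0)=0$. Fix $\mu>0$. There are smooth space-time periodic reactions $f$, arbitrarily close to $f_0$ in the uniform norm, with these properties:*

- *$f>0$ for $0<u<p_0$, and $f=f_0$ for $u$ outside a compact subset of $(0,p_0)$. In particular, (H1)–(H3) hold.*
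- *Two semi-waves pass through the same point $(0,y)$ and have different profiles at time $0$.*

The same example applies to (D), after the substitution $u\mapsto u-\delta$.

When $f$ depends on both variables, we do not claim that $h-H$ converges for one fixed semi-wave. Theorem 1 compares $u(t)$ with the semi-wave through the current front position.

**Method.** Suppose that one front is not ahead of another at time $s$. We show that a region where the first solution is the larger, and which survives until time $s$, has never touched either free boundary (§4). This reduces the question to a Dirichlet problem in a *prescribed* moving domain. Each structural condition makes that problem forget its data exponentially fast (§5).

The Jordan curve argument is in the tradition of Matano [18]. Intersection arguments were used at Stefan boundaries in [10] and for heterogeneous fronts in [19]. The sliding arguments follow ideas of [1, 14, 16]. For fronts without free boundaries, related uniqueness and fluctuation results appear in [21] and [20].

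## 2. Preliminaries

We assume (H1)–(H3) throughout. Write $z=h(t)-x$. Let $L\ge1$ bound $|f|$ and $|f_u|$ on $\mathbb R^2\times[0,M]$, so that $f\ge-Lu$ there.

**Standard theory.** Problem (S) has a unique global classical solution, and $g'<0<h'$. Solutions depend continuously on their data, and ordered data give ordered solutions [3, 8, 9]. These references assume $f(t,x,0)=0$. Their proofs apply equally when $f(t,x,0)\ge0$, since zero is still a subsolution.

In the coordinates $(t,z)$ the equation has drift $h'$. If $u$ and $h'$ are bounded, parabolic $L^r$ estimates [17] bound $u$ and $u_x$ in $C^{1/4,1/2}$, up to $z=0$ and away from the rest of the parabolic boundary. We use these estimates for compactness. We apply the maximum principle to $W^{2,1}_{r,\mathrm{loc}}$ solutions.

**A supersolution near $p$.** Let $S(t,s)$ be the evolution operator of $\partial_t-\partial_{xx}-f_u(t,x,p)$. Apply (H3) to $v(s)=p(s)-\varepsilon$ and let $\varepsilon\to0$. This gives $S(t,s)1\le Ke^{-\lambda(t-s)}$. Hence
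$$q_0=\int_{-\infty}^tS(t,s)1\,ds$$
lies between positive constants and solves $(\partial_t-\partial_{xx}-f_u(t,x,p))q_0=1$.

Mollify $q_0$ and use the uniform continuity of $f_u$ and $p$. We obtain $\nu>0$, $\varepsilon_0\in(0,\inf p)$, and a smooth function $q$, bounded with its derivatives and with $\inf q>0$, such that
$$q_t-q_{xx}\ge(\bar b+\nu)q,\qquad \bar b(t,x):=\max_{p-\varepsilon_0\le r\le p}f_u(t,x,r).\tag{2.1}$$

**Limit media.** Every sequence of translates of $(f,f_u,p,q)$ has a locally uniformly convergent subsequence. The limit satisfies (H1), (2.1), and any structural condition that $f$ satisfies. It also satisfies
$$\|v(t)-p(t)\|_\infty\le KMe^{-\lambda(t-s)}\quad\text{whenever } m\le v(s)\le M.\tag{2.2}$$
The rest of this section and §§4–5 use only these properties, so they also apply to limit media.

The compactness arguments below can be run with $f$ depending on the index. All constants are therefore uniform over families of media with common constants and moduli of continuity.

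**Lemma 2.1.** *Let $W$ be continuous and bounded above on $\{t\le0,\ x\le X(t)\}$, where $X$ is continuous or identically $+\infty$. Suppose that $W\le0$ on $x=X(t)$, and that $W_t-W_{xx}\le\bar bW$ wherever $W>0$. Then $W\le0$.*

*Proof.* By (2.1) and comparison, $W\le Ce^{-\nu(t-s)}q$ for $t\ge s$, with $C$ independent of $s$. Let $s\to-\infty$. ∎

**Lemma 2.2.** *Let $h$ be Lipschitz with $0\le h'\le c_1$, and put $\beta=c_1+\sqrt L$. Let $Z\ge0$ satisfy $Z_t-Z_{xx}+LZ\ge0$ in $\{t\le0,\ z>0\}$. If $Z\ge\eta$ on the whole curve $z=z_0\ge0$, then*
$$Z\ge\eta e^{-\beta(z-z_0)}\quad(z\ge z_0),\qquad Z\ge\eta\,\frac{e^{\beta z}-1}{e^{\beta z_0}-1}\quad(0<z\le z_0).$$

*Proof.* Each right-hand side is a subsolution, because $\beta^2\ge c_1\beta+L$. It therefore exceeds $Z$ by at most $\eta e^{-L(t-s)}$ for $t\ge s$. Let $s\to-\infty$. ∎

**Lemma 2.3.** *Let $t$ range over $(-\infty,0]$ or over $\mathbb R$.*

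*(a) A solution on the whole line with $0<\inf v\le v\le M$ equals $p$.*

*(b) Let $h$ be Lipschitz. Let $v$ solve the equation for $z>0$, vanish at $z=0$, and satisfy $\kappa\min(1,z)\le v\le M$ for some $\kappa>0$. Then $v\le p$, and $v-p\to0$ as $z\to\infty$, uniformly in $t$.*

*Proof.* Part (a) follows from (2.2) on letting $s\to-\infty$.

In (b), $v$ lies below the whole-line solution that equals $M$ at time $s$. Letting $s\to-\infty$ gives $v\le p$. Translates of $v$ about points with $z\to\infty$ converge, along a subsequence, to a solution covered by (a) in a limit medium. This proves the last claim. ∎

## 3. Bounded width and existence of semi-waves

This section uses no structural condition. The basic estimate is
$$\kappa\min(1,z)\le u\le\min(M,z/\kappa).\tag{R}$$
Together with the Stefan condition, it implies $\mu\kappa\le h'\le\mu/\kappa$.

**Lemma 3.1.** *There is $\kappa>0$ such that every semi-wave satisfies (R) for all $t$ and all $z\ge0$. Every solution of (S) with $h-g>\ell$ at some time satisfies (R) for large $t$ and $g(t)+\ell\le x\le h(t)$, as well as the reflected estimate. In particular, such a solution spreads.*

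*Proof.* **Upper bound.** By (H1) and ODE comparison, $u\le M$ for large $t$. For a semi-wave this holds for all $t$.

Suppose $u\le M$ on $[t_0-1,t_0]$. Since $h$ increases, $u$ lies below the solution of
$$w_t=w_{xx}+L\quad(x<h(t_0)),\qquad w(t,h(t_0))=0,\qquad w(t_0-1,\cdot)=M.$$
Thus $u\le Cz$ and $0\le h'\le\mu C$, with $C$ independent of the solution. We work from now on at times when these bounds and the resulting Hölder estimates hold.

**Lower bound near the front.** Put
$$m(t)=\inf_{0<z<\ell}\frac{u(t,h(t)-z)}{\psi(z)}.$$
In the strip $0<z<\ell$, the function $u$ is a nonnegative supersolution of $\partial_t-\partial_{zz}+h'\partial_z+L$. The weak Harnack inequality and the Hopf barrier give constants $k(\eta,T)>0$ with this property:

> (P) If $u(t)\ge\varepsilon$ on a subinterval of $[h(t)-\ell,h(t)]$ of length $\eta$, then $m\ge k(\eta,T)\,\varepsilon$ on $[t+1,t+T]$.

Let $k=k(\ell/4,1)$. Choose an integer $n\ge1$ with $2^nk\ge4$, and put $T_0=n\tau+1$. We claim that there is $\varepsilon_1\in(0,\theta]$, independent of the solution, such that
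$$m(t+T_0)\ge\min(2m(t),\varepsilon_1).\tag{3.1}$$

First suppose $h(t+n\tau)-h(t)\le\ell/4$. Iterating (H2) on the fixed interval $[h(t)-\ell,h(t)]$ gives
$$u(t+n\tau,x)\ge\min(2^nm(t),\theta)\,\psi(h(t)-x)$$
on that interval. Apply (P) at time $t+n\tau$ to $[h(t)-\ell/2,\,h(t)-\ell/4]$, where $\psi\ge1/2$. This yields $m(t+T_0)\ge\min(2m(t),k\theta/2)$.

Otherwise $h'(t')>\ell/(4n\tau)$ for some $t'\in[t,t+n\tau]$. By the Stefan condition and the Hölder bound on $u_x$, the function $u(t')$ exceeds a fixed positive constant on an interval of fixed length near the front. Then (P) bounds $m(t+T_0)$ below by a fixed positive constant. This proves (3.1).

For a solution of (S), property (P) gives a positive lower bound for $m$ on some time interval of length $T_0$. By (3.1), $m\ge\varepsilon_1$ from some time $t_1$ on. The waiting time depends only on that lower bound.

For a semi-wave, $u\ge\frac12\inf p$ on some curve $z=z_0\ge\ell$. Lemma 2.2 gives $\inf_{\mathbb R}m>0$. Then (3.1) gives $m\ge\varepsilon_1$ for all $t$.

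In both cases $h'\ge\mu\pi\varepsilon_1/\ell$, and the lower bound in (R) holds for $z\le\ell/2$.

**Lower bound behind the front.** Suppose $u(t')\ge\varepsilon_1\psi(\cdot-y)$ on $[y,y+\ell]$. By (H2), the same holds at the times $t'+j\tau$. Comparison between these times gives
$$u(t,y+\ell/2)\ge\varepsilon_1e^{-(L+\pi^2/\ell^2)\tau}\qquad(t\ge t').\tag{3.2}$$
This covers every point $x=h(t')-\ell/2$ with $t_1\le t'\le t$. For a semi-wave it covers all $z\ge\ell/2$.

For a solution of (S), argue in the same way at the left front, enlarging $t_1$ if necessary. There is also $\varepsilon>0$ such that $u(t_1)\ge\varepsilon\psi(\cdot-y)$ on every interval $[y,y+\ell]\subset[g(t_1),h(t_1)]$. Finitely many applications of (H2) raise $\varepsilon$ to $\varepsilon_1$. Then (3.2) covers the remaining points. ∎

We fix this $\kappa$ from now on.

**Lemma 3.2.** *For all $s$ and $y_1\le y_2$, there are semi-waves $U_1\le U_2$ through $(s,y_1)$ and $(s,y_2)$.*

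*Proof.* Let $\chi$ be smooth and nondecreasing, with $\chi(0)=0$, $\chi'(0)>0$, and $\chi=1$ on $[1,\infty)$. Solve (S) from time $-n$ with the datum
$$M\chi(x+n^2)\chi(a-x)\quad\text{on }[-n^2,a],\qquad a\ge-n^2+\ell+2.$$
These data increase with $a$ and are uniformly Lipschitz. The upper barrier in Lemma 3.1, started from $\min(M,C(h(t_0)-x))$, gives $0\le h'\le C$ from time $-n$ on.

Hence $a\le h(s)\le a+C(s+n)$. For large $n$, continuous dependence gives $a_1\le a_2$ whose solutions satisfy $h(s)=y_1$ and $h(s)=y_2$.

By (P), (3.1) and (3.2), there is $T_1$, independent of $n$, such that these solutions satisfy (R) for $t\ge-n+T_1$ and $h(-n+T_1)\le x\le h(t)$. In particular $h'\ge\mu\kappa$ at those times, so $h(-n+T_1)\to-\infty$.

Along a subsequence, the solutions converge to ordered entire solutions satisfying (R). The Stefan condition passes to the limit by the Hölder bound on $u_x$. By Lemma 2.3(b), the limits are semi-waves. ∎

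## 4. A nodal lemma

Let $\mathcal W=[s-T,s]\times[X,\infty)$. A *regular front in $\mathcal W$* is a pair $(u,h)$ such that:

- $h\in C^1[s-T,s]$ and $h>X$;
- $u$ is continuous on $\mathcal W$ and vanishes for $x\ge h(t)$;
- the equation and (R) hold for $X<x<h(t)$;
- $h'=-\mu u_x$ holds classically at $x=h(t)$.

**Lemma 4.1.** *Let $(u_1,h_1)$ and $(u_2,h_2)$ be regular fronts in $\mathcal W$ with $h_1(s)\le h_2(s)$. Put $w=u_1-u_2$, and suppose $w(s,x_0)>0$ for some $x_0>X$. Then the component $O$ of $\{w>0\}\subset\mathcal W$ containing $(s,x_0)$ lies in $\{x<\min(h_1(t),h_2(t))\}$.*

*Proof.* On $O$ we have $u_1>0$, so $x<h_1(t)$. In particular $x_0<h_2(s)$. It remains to show that $O$ does not meet the curve $x=h_2(t)$. Suppose that it does.

The set $O$ is connected and relatively open in $\mathcal W$. It therefore contains a simple polygonal arc $\Gamma$ from $(s,x_0)$ to a point $(t_0,h_2(t_0))$. Perturb the arc into the interior of $\mathcal W$, and stop it when it first meets the curve. Then $t_0>s-T$, and apart from its endpoints $\Gamma$ lies in the Jordan domain
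$$\Omega=\{s-T<t<s,\ X<x<h_2(t)\}.$$

Since $h_1(t_0)>h_2(t_0)$ and $h_1(s)\le h_2(s)$, there is a first time $t_1\in(t_0,s]$ with $h_1(t_1)=h_2(t_1)$. At that time,
$$h_1'(t_1)\le h_2'(t_1).\tag{4.1}$$

The arc $\Gamma$ divides $\Omega$ into two Jordan domains. Let $G$ be the one bounded by $\Gamma$, the segment $\{s\}\times[x_0,h_2(s)]$, and the curve $\{x=h_2(t):t_0\le t\le s\}$.

On $\partial G\cap\{t<t_1\}$ we have $w>0$, and hence $x<h_1(t)$. Each point of $G$ has a point of $\partial G$ to its right at the same time. Thus both $u_i$ solve the equation in $G\cap\{t<t_1\}$, and $w$ solves a linear parabolic equation with bounded coefficients there. The maximum principle gives $w>0$ in this set.

The point $P=(t_1,h_2(t_1))$ is not on $\Gamma$, because $w(P)=0$. So $G$ coincides with $\Omega$ near $P$. The strong maximum principle and the Hopf lemma give $w_x(P)<0$. Therefore
$$h_1'(t_1)-h_2'(t_1)=-\mu w_x(P)>0,$$
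which contradicts (4.1). ∎

## 5. Exponential loss of memory

In this section we assume (Time), (Space) or (KPP). The next lemma involves no Stefan condition.

**Lemma 5.1.** *There is $N\ge1$ with the following property. Let $h\in C^1[s-N,s]$ satisfy $\mu\kappa\le h'\le\mu/\kappa$, let $x_0\le h(s)$, and put*
$$B=\{s-N\le t\le s,\ |x-x_0|\le N,\ x\le h(t)\}.$$
*Let $u,v$ solve the equation in $B$, vanish where $x=h(t)$, and satisfy $\kappa\min(1,z)\le u\le v\le M$. Then*
$$(v-u)(s,x_0)\le\tfrac12\sup_B(v-u).$$

*Proof.* **Step 1: a limit problem.** Suppose the assertion fails for each $N=n$. Translate $(s,x_0)$ to the origin and put
$$W_n=\frac{v_n-u_n}{\sup_{B_n}(v_n-u_n)}.$$
Along a subsequence, the media converge and $u_n,v_n,W_n$ converge to functions $u,v,W$ defined for $t\le0$. They satisfy
$$0\le W\le1,\qquad W(0,0)\ge\tfrac12,\qquad W_t-W_{xx}=bW,$$
where $b=\int_0^1f_u(t,x,u+r(v-u))\,dr$. We will show that $W\equiv0$.

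If $h_n(0)\to\infty$, the limits are defined on the whole line. Then $u=v=p$ by Lemma 2.3(a), and $W=0$ by Lemma 2.1.

We may therefore assume that $h_n\to h$ locally uniformly, with $\mu\kappa\le h'\le\mu/\kappa$ almost everywhere. The functions $u,v,W$ vanish at $z=0$, are uniformly continuous, and are bounded by $Cz$. By Lemma 2.3(b), there is $R\ge1$ such that
$$p-\varepsilon_0\le u\le v\le p\qquad(z\ge R).\tag{5.1}$$
Applying the whole-line argument to translates also shows that
$$W\to0\quad\text{as }z\to\infty,\text{ uniformly in }t\le0.\tag{5.2}$$

**Step 2: a positive supersolution.** We find $\varphi>0$ with $\varphi_t-\varphi_{xx}\ge b\varphi$ for $z>0$.

Under (KPP), we have $b\le f(t,x,u)/(u+\delta_0)$, because $v\ge u$. So we can take
$$\varphi=u+\delta_0\ge\kappa\min(1,z).\tag{5.3}$$

In the other two cases, define for $\sigma\ge0$
$$
\begin{aligned}
v_\sigma(t,x)&=v(t,x+\sigma),& h_\sigma(t)&=h(t)-\sigma&&\text{under (Time)},\\
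v_\sigma(t,x)&=v(t-\sigma,x),& h_\sigma(t)&=h(t-\sigma)&&\text{under (Space)}.
\end{aligned}
$$
Then $v_\sigma$ solves the equation for $x<h_\sigma(t)$, and we extend it by zero. We have $h-h_\sigma\ge\kappa_1\sigma$, where $\kappa_1=\min(1,\mu\kappa)$. Also $v_\sigma\le p$, by Lemma 2.3(b). We use two observations.

*(A) If $v_\sigma\le u$ for $0\le z\le R$, then $v_\sigma\le u$ everywhere.* Indeed, wherever $z\ge R$ and $v_\sigma>u$, both functions solve the equation and take values in $[p-\varepsilon_0,p]$. So Lemma 2.1 applies to $v_\sigma-u$.

*(B) If $v_\sigma\le u$ everywhere, then*
$$u-v_\sigma\ge\kappa\min(1,\kappa_1\sigma)\,e^{-\beta z}\qquad(x\le h_\sigma(t)).$$
This is Lemma 2.2 in the domain $x<h_\sigma(t)$, with $z_0=0$.

By (A), $v_\sigma\le u$ for all $\sigma\ge R/\kappa_1$. Let $\sigma^*\ge0$ be the least number such that this inequality holds for all $\sigma\ge\sigma^*$.

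Suppose $\sigma^*>0$. By (B) and the lower bound on $u$, the difference $u-v_{\sigma^*}$ has a positive infimum on $\{\kappa_1\sigma^*/2\le z\le R\}$. Moreover $v_\sigma=0$ for $z\le\kappa_1\sigma^*/2$ whenever $\sigma\ge\sigma^*/2$. Uniform continuity and (A) then give $v_\sigma\le u$ for all $\sigma$ near $\sigma^*$, a contradiction.

Hence $\sigma^*=0$. Thus $v=u$ and $b=f_u(t,x,u)$. Divide (B) by $\sigma$ and let $\sigma\to0$. The limit is $\varphi=-u_x$ under (Time) and $\varphi=u_t$ under (Space). It satisfies
$$\varphi_t-\varphi_{xx}=b\varphi,\qquad\varphi\ge\kappa\kappa_1e^{-\beta z}\qquad(z>0).\tag{5.4}$$

**Step 3: conclusion.** Since $W\le Cz$, the number
$$\Lambda=\sup_{t\le0,\ 0<z\le R}W/\varphi$$
is finite. By (5.1) and Lemma 2.1, $Z:=\Lambda\varphi-W\ge0$ for all $z>0$. Since $W\not\equiv0$, we have $\Lambda>0$. Also $Z_t-Z_{xx}+LZ\ge0$.

Under (KPP), (5.2) and (5.3) show that $Z$ has a positive infimum on some curve $z=z_0\ge R$. Under (Time) or (Space), (5.4) and $W\le Cz$ show that $Z$ has a positive infimum on some strip $0<z\le z_0$.

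In either case, Lemma 2.2 gives $Z\ge\eta z$ on $0<z\le R$, for some $\eta>0$. Therefore $(1+\eta/C)W\le\Lambda\varphi$ there. This contradicts the definition of $\Lambda$. ∎

**Proposition 5.2.** *There are $C,\gamma>0$ such that any two regular fronts in $[s-T,s]\times[X,\infty)$ satisfy the following.*

*(a) If $h_1(s)\le h_2(s)$, then $u_1(s,x)\le u_2(s,x)+Ce^{-\gamma T}$ for $x\ge X+T$.*

*(b) If $h_1(s)=h_2(s)\ge X+T+1$, then $|h_1'(s)-h_2'(s)|\le Ce^{-\gamma T}$.*

*Proof.* (a) Suppose $x_0\ge X+T$ and $u_1(s,x_0)>u_2(s,x_0)$. Let $O$ be the component in Lemma 4.1. Define $\omega=u_1$ on $O$ and $\omega=u_2$ elsewhere. Then $\omega$ is continuous and $u_2\le\omega\le M$. By Lemma 4.1, $\omega$ vanishes on $x=h_2(t)$.

Let $v$ solve the equation in $\{s-T<t\le s,\ X<x<h_2(t)\}$ with parabolic boundary values $\omega$. Then $u_2\le v\le M$.

Both $u_1$ and $v$ solve the equation in $O$. On the relative boundary of $O$ we have $u_1=u_2\le v$. Where $O$ meets $t=s-T$ or $x=X$, we have $u_1=v$. Hence $u_1\le v$ in $O$.

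Lemma 5.1 can be iterated $\lfloor T/N\rfloor$ times for the pair $u_2\le v$, starting from $(s,x_0)$, without leaving the window. Therefore
$$(u_1-u_2)(s,x_0)\le(v-u_2)(s,x_0)\le M2^{-\lfloor T/N\rfloor}.$$

(b) The speeds are bounded, so we may assume that $T$ is large. On $[h_1(s)-1,h_1(s)]$, the difference $(u_1-u_2)(s,\cdot)$ is $O(e^{-\gamma T})$ by (a), and it is bounded in $C^{1,1/2}$. By interpolation, its derivative is $O(e^{-\gamma T/3})$. Apply the Stefan condition and rename $\gamma$. ∎

## 6. Proofs of the positive results

### Proof of Theorem 1

**(i)** Existence is Lemma 3.2. By Lemma 3.1, semi-waves are regular fronts in arbitrarily large windows. Letting $T\to\infty$ in Proposition 5.2(a) gives, for any two semi-waves and any $t$,
$$H_1(t)\le H_2(t)\ \Longrightarrow\ U_1(t,\cdot)\le U_2(t,\cdot).\tag{6.1}$$

Let $(t_-,t_+)$ be a maximal interval on which $H_1<H_2$. We show that it is all of $\mathbb R$.

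If $t_+$ were finite, (6.1) and the Hopf lemma would give $H_2'(t_+)>H_1'(t_+)$, which is impossible.

To treat $t_-$, set
$$E_i(t)=\int_{-\infty}^{H_i(t)}e^xU_i\,dx+\mu^{-1}e^{H_i(t)}.$$
Integration by parts and the Stefan condition give
$$E_i'=\int_{-\infty}^{H_i}e^x\big(U_i+f(t,x,U_i)\big)\,dx.$$
By (6.1), the difference $E=E_2-E_1$ is positive on $(t_-,t_+)$, and
$$E'\le(1+L)\int_{\mathbb R} e^x(U_2-U_1)\,dx+L(e^{H_2}-e^{H_1})\le CE.$$
If $t_-$ were finite, (6.1) would give $E(t_-)=0$. This contradicts Gronwall's inequality.

So two fronts either never meet or coincide for all time. Together with (6.1), this proves uniqueness and ordering.

**(ii)** The bounds on $c$ follow from (R), and translation invariance follows from uniqueness.

The uniqueness proof also applies in a limit medium, to semi-waves satisfying (R). Thus, when media converge locally uniformly, their semi-waves through the origin converge, and so do their speeds at time zero. Hence
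$$c(s,y)=\mathfrak c\big(f(s+\cdot,y+\cdot,\cdot)\big),$$
where $\mathfrak c$ is continuous on the compact closure of the set of translates of $f$. This proves that $c$ is continuous. Since $\mathfrak c$ is uniformly continuous, uniform convergence of translates of $f$ implies uniform convergence of the corresponding translates of $c$. Bochner's criterion gives almost periodicity.

**(iii)** By Lemma 3.1, both fronts of a spreading solution eventually move at speeds in $[\mu\kappa,\mu/\kappa]$. Take $T=\eta t$ and $X=-T$, where $\eta>0$ is small and depends only on $\mu$ and $\kappa$.

For large $t$, the solution and the semi-wave through $(t,h(t))$ are both regular fronts in $[t-T,t]\times[X,\infty)$. Apply Proposition 5.2(a) in both directions, and then (b). This gives both estimates, with $\eta\gamma$ in place of $\gamma$. ∎

### Proof of Corollary 2

**(a)** Here $c=c(t)=H'(t)$, and all semi-waves are spatial translates of $U$. Integrate $h'-H'=O(e^{-\gamma t})$, and use Theorem 1(iii) and the boundedness of $U_x$.

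**(b)** Here $c=c(x)$, and all semi-waves are time translates of $U$. Put $\Sigma(y)=\int_0^ydx/c(x)$, so that $\Sigma(H(t))=t$. Theorem 1 gives $\frac d{dt}\Sigma(h(t))=1+O(e^{-\gamma t})$. Hence
$$\Sigma(h(t))=t+t^*+O(e^{-\gamma t}).$$
The semi-wave through $(t,h(t))$ is the time translate of $U$ by $\Sigma(h(t))-t$. The claim follows, since $U_t$ is bounded by the Schauder estimates.

**(c)** The process $c$ is a continuous function of the translated medium, so it is stationary and ergodic. Birkhoff's theorem, applied to $\int_0^tc$ or to $\Sigma$, gives the speed.

Suppose two realizations of $f$ agree on
$$[s-T,s]\times[X,y],\qquad X=y-(1+\mu/\kappa)T-1.$$
Their semi-waves through $(s,y)$ are then regular fronts for the same medium in $[s-T,s]\times[X,\infty)$. By Proposition 5.2(b), their speeds at time $s$ differ by at most $Ce^{-\gamma T}$.

Let $\xi_n$ be the restriction of the medium to $[n,n+1]$. Let $Y_n$ be the integral over $[n,n+1]$ of $c$ in case (a), or of $1/c$ in case (b). The preceding estimate gives, for some $\gamma'>0$,
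$$\big|Y_0-\mathbb E[Y_0\mid\xi_{-k},\dots,\xi_k]\big|\le Ce^{-\gamma'k}.$$

A bounded stationary functional of a finitely dependent stationary sequence satisfies the central limit theorem if the $L^2$ norms of these approximation errors are summable [2, Theorem 21.1]. This proves the claim in case (a). In case (b), it gives a central limit theorem for $\Sigma$. Since $\Sigma$ is increasing and $\Sigma(h(t))=t+O(1)$, inversion gives the claim for $h$.

**(d)** Let $t_0$ and $x_0$ be the periods. Let $P(y)$ be the position at time $t_0$ of the semi-wave through $(0,y)$. By Theorem 1, $P$ is an increasing bijection of $\mathbb R$ with $P(y+x_0)=P(y)+x_0$.

Poincaré's rotation number theorem gives $\rho$ such that $|P^n(y)-y-n\rho|\le x_0$ for all $y$ and all $n\in\mathbb Z$. With $c^*=\rho/t_0$, every semi-wave therefore satisfies
$$|H(t)-H(s)-c^*(t-s)|\le C.\tag{6.2}$$

Define
$$Y(\xi)=\sup\{P^n(0)+jx_0:\ n,j\in\mathbb Z,\ n\rho+jx_0\le\xi\}.$$
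This function is finite and nondecreasing. It satisfies $Y(\xi+x_0)=Y(\xi)+x_0$ and $P(Y(\xi))=Y(\xi+\rho)$.

Let $U^\xi$ be the semi-wave through $(0,Y(\xi))$. By uniqueness,
$$U^\xi(t+t_0,x)=U^{\xi+\rho}(t,x),\qquad U^{\xi+x_0}(t,x+x_0)=U^\xi(t,x).$$
Thus $\Psi(\zeta,t,x)=U^{\zeta+x-c^*t}(t,x)$ has the stated properties.

Finally, translate a spreading solution by periods so as to follow its front as $t\to\infty$. By Lemmas 3.1 and 2.3, all limits are semi-waves. So (6.2) gives
$$\limsup_{t\to\infty}|h(t+S)-h(t)-c^*S|\le C\qquad\text{for every }S>0.$$
Hence $h(t)/t\to c^*$. ∎

### Proof of Theorem 3

Choose $m_0\in(0,\delta)$ with $m_0\le\min u(0,\cdot)$, and let $a=\inf_{\mathbb R^2\times[m_0,\delta]}f>0$. Comparison gives $u\ge\min(\delta,m_0+at)$. So after a finite time $w=u-\delta$ is nonnegative, and then positive in the interior. From that time on it solves (S), with $\mu=1/\delta$ and reaction
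$$F(t,x,w)=f(t,x,\delta+w).$$

By uniform continuity, $f$ also has a positive infimum for $u$ slightly above $\delta$. The same comparison, applied to the entire solution $p$, gives $\inf p>\delta$. Thus $F$ satisfies (H1) and (H3), with $M-\delta$ and $p-\delta$.

Since $\inf F(t,x,0)>0$, for every $A$ we have $F\ge Aw$ for small $w$. So (H2) holds for every $\ell>0$, and Lemma 3.1 shows that the solution spreads.

Conditions (Time) and (Space) pass from $f$ to $F$. If $f/u$ is nonincreasing, then $F$ satisfies (KPP) with $\delta_0=\delta$. Hence Theorem 1 and Corollary 2 apply. ∎

## 7. Proof of Theorem 4

We construct a medium with two semi-waves that cross.

Theorem 1, applied to $f_0$, gives a semi-wave $Q(x-ct)$ with $c>0$ and
$$Q''+cQ'+f_0(Q)=0\quad(\xi<0),\qquad Q(0)=0,\quad-\mu Q'(0)=c,\quad Q(-\infty)=p_0.$$
For $\xi<0$ we have $0<Q<p_0$, so $(e^{c\xi}Q')'<0$. Since $Q'$ is bounded, it follows that $Q'<0$.

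**A second profile.** For small $\varepsilon>0$, let $Q_\varepsilon$ solve the same ODE near $\xi=-2$, with
$$Q_\varepsilon(-2)=Q(-2),\qquad Q_\varepsilon'(-2)=Q'(-2)-\varepsilon.$$
Then $(Q_\varepsilon-Q)/\varepsilon$ converges in $C^2$ to a function $Y$ with $Y(-2)=0$ and $Y'(-2)=-1$. Fix $r\in(0,\frac12)$ such that $(\xi+2)Y(\xi)<0$ for $0<|\xi+2|\le2r$.

Let $0\le\chi\le1$ be smooth, equal to $1$ for $|\xi+2|\le r$ and to $0$ for $|\xi+2|\ge2r$. Define
$$V(\xi)=\chi(\xi)Q_\varepsilon(\xi)+(1-\chi(\xi))\,Q\big(\xi+\varepsilon\operatorname{sgn}(\xi+2)\big),\qquad\xi\le-\varepsilon.$$
For small $\varepsilon$, the function $V$ is smooth and is positive for $\xi<-\varepsilon$. Moreover,
$$V(-\varepsilon)=0,\qquad-\mu V'(-\varepsilon)=c,\qquad V(-\infty)=p_0,\qquad V>Q\ \text{ for }\xi\le-3.$$

Let $J=\{r\le|\xi+2|\le2r\}$. On $J$, the quotient $(V-Q)/\varepsilon$ converges in $C^2$ to
$$\chi Y+(1-\chi)\operatorname{sgn}(\xi+2)\,Q'.$$
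This limit does not vanish, because $Y$ and $\operatorname{sgn}(\xi+2)Q'$ have the same strict sign on $J$. Hence $\varepsilon/K\le|V-Q|\le K\varepsilon$ on $J$, with $K$ independent of $\varepsilon$.

The residual $e=-V''-cV'-f_0(V)$ is smooth, is supported in $J$, and is $O(\varepsilon)$. Therefore $\varrho=e/(V-Q)$, extended by zero outside $J$, is smooth and is bounded independently of $\varepsilon$.

**The medium.** Choose $G\in C_c^\infty(\mathbb R)$ with $G(s)=s$ for $|s|\le K$. Set
$$F(\xi,u)=f_0(u)+\varepsilon\sum_{k\in\mathbb Z}\varrho(\xi-4k)\,G\!\left(\frac{u-Q(\xi-4k)}{\varepsilon}\right),\qquad f(t,x,u)=F(x-ct,u),$$
where the $k$-th term is zero unless $\xi-4k\in J$.

The function $f$ is smooth, $4$-periodic in $x$ and $4/c$-periodic in $t$. The difference $f-f_0$ is $O(\varepsilon)$ and is supported in
$$Q(-1)-C\varepsilon\le u\le Q(-3)+C\varepsilon.$$
So $f$ has the first property in Theorem 4 when $\varepsilon$ is small.

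On the graphs of $Q$ and $V$, all terms with $k\ne0$ vanish. Indeed, those with $k\ge1$ are supported in $\xi>0$. Those with $k\le-1$ are supported in $\xi\le-5$, where $V\ge Q\ge Q(-5)>Q(-3)+C\varepsilon$.

The term with $k=0$ equals $0$ on the graph of $Q$ and equals $e$ on the graph of $V$. Hence $Q(x-ct)$ and $V(x-ct)$ are both semi-waves for $f$. They pass through $(0,0)$ and $(0,-\varepsilon)$ respectively.

Lemma 3.2, which needs no structural condition, gives semi-waves $U_1\le U_2$ through $(0,-\varepsilon)$ and $(0,0)$. Since $V>Q$ for $\xi\le-3$, we cannot have both $U_1(0,\cdot)=V$ and $U_2(0,\cdot)=Q$. So one of these two points carries two semi-waves with different profiles at time $0$. ∎
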